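\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[textheight=8.8in,textwidth=6.6in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{FourRemarks}{Four Remarks}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
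\numberwithin{equation}{section}

\begin{document}
\title[Suitable twists and class numbers]{Suitable quadratic twists and their class numbers:\\ the exact order of magnitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the curves $y^2=x^3-a$, Griffin, Ono and Tsai found $\gg X^{\frac12-\varepsilon}$ discriminants $-X<-D<0$ for which the twist $E_{-D}$ has a ``suitable'' point and $h(-D)$ exceeds a power of $\log D$. For every elliptic curve $E/\Q$, we prove that the number of twists with such a point has order exactly
$$X^{\frac12}(\log X)^{k},$$
where $k\in\{2,3,4\}$ is the number of Galois orbits on $E[2]$. For any $C>0$, a positive proportion of them have $h(-D)>C\sqrt D$, and this is best possible. We also obtain an asymptotic formula for the number of suitable points, and the limiting distribution of $h(-D)/\sqrt D$. As a consequence, the lower bound of Gouv\^ea--Mazur and Stewart--Top for the number of rank $\geq 2$ twists, under the Parity Conjecture, improves by the factor $(\log X)^k$. Without that conjecture, we show that each curve $y^2=x^3-a$ has $\gg X^{\frac1{11}}/(\log X)^2$ twists of rank $\ge2$.
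\end{abstract}
\maketitle

\section{Introduction and statement of results}

The question of how fast the class number $h(-D)$ of $\Q(\sqrt{-D})$ grows goes back to Gauss. Siegel \cite{Siegel} proved that $h(-D)\gg_\varepsilon D^{\frac12-\varepsilon}$, with an ineffective constant. The first effective bound tending to infinity, of size roughly $\log D$, came from the work of Goldfeld, Gross and Zagier \cite{Goldfeld,GZ}. Griffin, Ono and Tsai \cite{GO,GOT} obtained higher powers of $\log D$ for special discriminants. Their tool is the ideal class pairing of Buell, Call and Soleng (see \cite{Soleng}), and it requires a small rational point on a quadratic twist of a fixed elliptic curve.

To describe these points, let
$$E:\ y^2=f(x):=x^3+a_4x+a_6\qquad(a_4,a_6\in\Z)$$
be an elliptic curve, with discriminant $\Delta=-16(4a_4^3+27a_6^2)$. The symbol $-D$ always stands for a negative fundamental discriminant, and $E_{-D}$ is the twist $-D(y/2)^2=f(x)$. Write a point of $E_{-D}(\Q)$ as $Q=(\frac u{w^2},\frac v{w^3})$, with $u,v,w\in\Z$ and $w\geq1$ minimal. Fix any constant $\kappa>0$. We call $Q$ \emph{suitable} if $uv\ne0$ and
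\begin{equation}\label{suitable}
\kappa\,(|u|+w^2)^2<D<\frac{(|u|+w^2)^2\max(|u|,w^2)^2}{v^4}.
\end{equation}
For an explicit $\kappa=\kappa(E)$, this is the condition from which the class number bound of \cite{GOT} is derived (see Remark (1) below). Let $\fS(E)$ be the set of $-D$ for which $E_{-D}(\Q)$ has a suitable point of infinite order.

The main theorem of \cite{GOT} concerns the curves $E^{(a)}:y^2=x^3-a$, for positive integers $a$. If $E^{(a)}(\Q)$ has rank $r$, it gives an explicit $c_a>0$ such that
\begin{equation}\label{GOTbound}
\#\left\{D<X:\ -D\in\fS(E^{(a)}),\ h(-D)>c_a\frac{(\log D)^{\frac r2}}{\log\log D}\right\}\gg_{a,\varepsilon}X^{\frac12-\varepsilon}.
\end{equation}
Under the Parity Conjecture, these twists may be taken to have rank $\ge2$. Blum, Choi, Hoey, Iskander, Lakein and Martinez \cite{Blum} proved an analogue for general $E$, without the factor $\log\log D$, and again with $X^{\frac12-\varepsilon}$ discriminants. This count originates with Gouv\^ea and Mazur \cite{GM}, from whose theorem Stewart and Top \cite{ST} removed the $\varepsilon$.

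The situation for class numbers changed in 2026. The exclusion of Landau--Siegel zeros \cite{OpenAI} gives $h(-D)\gg\sqrt D/\log D$ effectively for all $D$, and an announced zero-free half-plane gives $h(-D)\gg\sqrt D/\log\log D$ (see \cite{Kimura} for an account). We use neither result. They leave open how large $\fS(E)$ is, and how large the class numbers in $\fS(E)$ are. Here we answer both questions for every $E$.

Let $k=k(E)$ be the number of Galois orbits on $E[2]$, so that $f$ has $k-1$ irreducible factors over $\Q$. For $\xi\in\Q_p^\times$, let $\mathfrak d_p(\xi)$ be the power of $p$ that generates the discriminant of $\Q_p(\sqrt\xi)/\Q_p$. We define measures
$$\mu_\infty:=\frac{dx}{\sqrt{|f(x)|}}\ \text{ on }\{x\in\R:f(x)<0\},\qquad
\mu_p:=\frac{dx}{\sqrt{|f(x)|_p\,\mathfrak d_p(f(x))}}\ \text{ on }\Q_p,$$
with total masses $|\mu_\infty|$ and $|\mu_p|$, and the positive constant
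\begin{equation}\label{CE}
C(E):=\frac{2\,|\mu_\infty|}{3\cdot4^k\,k!}\prod_p\Big(1-\frac1p\Big)^{k+1}|\mu_p|.
\end{equation}
The primes are taken in increasing order. Draw $x_p\in\Q_p$ independently from the measures $\mu_p/|\mu_p|$, and let $\XX_p$ be $1$, $-1$ or $0$ according as $\Q_p(\sqrt{f(x_p)})/\Q_p$ is trivial, unramified quadratic, or ramified. Our first result counts the suitable points.

\begin{theorem}\label{General}
For every $E/\Q$, as $X\to\infty$ we have
$$\sum_{D<X}\#\{Q\in E_{-D}(\Q):Q\text{ is suitable}\}\sim C(E)\,X^{\frac12}(\log X)^k.$$
If $(D,Q)$ is chosen uniformly among the pairs counted here, then $\pi h(-D)/\sqrt D$ converges in distribution to $\prod_p(1-\XX_p/p)^{-1}$.
\end{theorem}

Let $W(\cdot)$ denote the root number. We call a sign $W_0\in\{\pm1\}$ \emph{attainable} if $W(E_{-D})=W_0$ for at least one $D$. Both signs are attainable for every $E^{(a)}$ (see Lemma~\ref{root}). The next theorem is the sharp form of \eqref{GOTbound}.

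\begin{theorem}\label{Main}
For every $E/\Q$ and every attainable sign $W_0$, the following are true.
\begin{enumerate}
\item We have $\#\{D<X:-D\in\fS(E)\}\asymp X^{\frac12}(\log X)^k$.
\item For every $C>0$, we have
$$\#\left\{D<X:\ -D\in\fS(E),\ W(E_{-D})=W_0,\ h(-D)>C\sqrt D\right\}\asymp_C X^{\frac12}(\log X)^k.$$
If $C$ is replaced by any function of $D$ that tends to infinity, then the count is $o(X^{\frac12}(\log X)^k)$.
\item For every $\varepsilon>0$, with $\gamma$ denoting Euler's constant, we have
$$\#\left\{D<X:\ -D\in\fS(E),\ h(-D)>\Big(\frac{e^\gamma}\pi-\varepsilon\Big)\sqrt D\log\log D\right\}\gg_\varepsilon X^{\frac12-\varepsilon}.$$
We may also impose $W(E_{-D})=W_0$ if $e^\gamma$ is replaced by $e^\gamma\prod_{p\mid\Delta}\frac{p-1}{p+1}$.
\end{enumerate}
When $W_0=+1$, the twists in question have rank $\ge2$ under the Parity Conjecture.
\end{theorem}

This improves the bound $\gg X^{\frac12}$ of \cite{GM,ST} for every elliptic curve.

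\begin{corollary}\label{Rank}
For every $E/\Q$, there are $\gg X^{\frac12}(\log X)^k$ square-free $d$ with $|d|<X$ for which $dy^2=f(x)$ has positive rank and root number $+1$. These twists have analytic rank $\ge2$, and $p^\infty$-Selmer corank $\ge2$ for all primes $p$. Under the Parity Conjecture they have rank $\ge2$.
\end{corollary}

We are not able to remove the Parity Conjecture at the exponent $\frac12$. The unconditional exponents $\frac17$ of Stewart and Top \cite[Theorem 3]{ST} and $\frac16$ of Xarles \cite{Xarles} come from constructions that need $j(E)\neq0,1728$, and so they miss the general curve $E^{(a)}$ (see the end of Section~\ref{RankTwo}). For these curves we offer the following substitute, in which no suitable point is claimed.

\begin{theorem}\label{Unconditional}
For every non-zero integer $a$, we have unconditionally
$$\#\{D<X:\ E^{(a)}_{-D}(\Q)\text{ has rank}\ \ge2\}\gg_a\frac{X^{\frac1{11}}}{(\log X)^2}.$$
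\end{theorem}

\begin{FourRemarks}\ 

\noindent(1) In the introduction of \cite{GOT}, the left side of \eqref{suitable} is printed with the first power of $|u|+w^2$. The proof of Theorem 1.1 there starts from the square, and we follow the proof. The printed condition is weaker, so all of our lower bounds hold for it as well. We do not claim the upper bounds or Theorem~\ref{General} for the weaker condition.

\smallskip\noindent(2) The class numbers in Theorem~\ref{Main} (3) are conjecturally the largest possible (see \cite{GS}). Under GRH, Littlewood \cite{Littlewood} proved that $h(-D)\le(2e^\gamma/\pi+o(1))\sqrt D\log\log D$.

\smallskip\noindent(3) The closest earlier count is due to Petit \cite{Petit}, who follows Hooley \cite{Hooley} and Le Boudec \cite{LeBoudec}. He considers the square-free $0<d\le X$ whose twist has a non-torsion point of canonical height at most $(\frac18+\alpha)\log d$. For $\alpha<\frac1{120}$, he states an asymptotic formula of order $X^{\frac12}(\log X)^{k-1}$, as conjectured by Le Boudec. Our results disagree with this exponent. We find that the order is $X^{\frac12}(\log X)^k$ for all $0<\alpha\le\frac18$ (see the end of Section~\ref{Proofs}). One of the $k$ logarithms comes from the square part of the denominator of $x(Q)$.

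\smallskip\noindent(4) We expect that almost every $-D\in\fS(E)$ has only one pair $\pm Q$ of suitable points. This would make Theorem~\ref{Main} (1) an asymptotic formula with constant $C(E)/2$. We have not proved it.
\end{FourRemarks}

\begin{example}
For $E^{(174)}$, the first example in \cite{GOT}, the bound \eqref{GOTbound} gives $X^{\frac12-\varepsilon}$ discriminants with $h(-D)>\frac1{130}(\log D)^{\frac32}/\log\log D$. Here $k=2$. Theorem~\ref{Main} gives $\asymp X^{\frac12}(\log X)^2$ discriminants in $\fS(E^{(174)})$ with root number $+1$ and $h(-D)>100\sqrt D$. When $a$ is a cube, the power of $\log X$ is $3$.
\end{example}

In Section~\ref{Upper} we sort rational points by two square parts $s^2$ and $t^2$, and we prove the upper bound. For most suitable points, $(\log s,\log t)$ lies in a certain triangle. The main difficulty is to carry out a square-free sieve on the whole of this triangle, which we do in Section~\ref{Sieve}. Theorems~\ref{General} and \ref{Main} and Corollary~\ref{Rank} are deduced in Section~\ref{Proofs}. Section~\ref{RankTwo} contains the proof of Theorem~\ref{Unconditional}. Implied constants may always depend on $E$, $\kappa$ and $\varepsilon$.

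\section{Suitable points and the upper bound}\label{Upper}

\subsection{Coordinates}
We put
$$F(m,n):=m^3+a_4mn^2+a_6n^3,\qquad G(m,n):=nF(m,n),\qquad \cX:=\{x\in\Q:f(x)<0\}.$$
Write $x\in\cX$ as $m/n$ in lowest terms with $n>0$, and let $H:=\max(|m|,n)$. There are unique positive integers $g,e,s,t$, with $g$ and $e$ square-free, such that
$$n=gs^2,\qquad F(m,n)=-et^2.$$
We call $(s,t)$ the \emph{type} of $x$. Since $n$ and $F(m,n)$ are coprime, $s$ and $t$ are coprime and $ge$ is square-free. The discriminant $-D=-D(x)$ of $\Q(\sqrt{f(x)})$ is therefore given by
\begin{equation}\label{Dx}
D=bge=\frac{b\,|G(m,n)|}{(st)^2},\qquad b\in\{1,4\},
\end{equation}
where $b$ depends only on the square class of $f(x)$ in $\Q_2^\times$.

The number $x$ is the abscissa of two points $\pm Q\in E_{-D(x)}(\Q)$, and of no rational point on any other $E_{-D}$. These points have $w=gs$, $u=gm$ and $v=\pm2gt/\sqrt b$. Hence they are suitable exactly when $m\ne0$ and
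\begin{equation}\label{suit2}
\kappa g^2(|m|+n)^2<D<\frac{b^2(|m|+n)^2H^2}{16t^4}.
\end{equation}
In this case we call $x$ suitable, and we note that $H\ll\sqrt D$.

Every quadratic twist is isomorphic to $E$ over $\overline\Q$ by a map that preserves $x$. The canonical height thus satisfies $\widehat h(Q)=\frac12\log H+O(1)$ uniformly over all twists. In particular, only finitely many $x\in\cX$ come from torsion points.

\begin{lemma}\label{few}
Let $B\ge2$. Uniformly for square-free $d\in\Z$, the number of coprime pairs with $|m|,|n|\le B$ and $G(m,n)\in d\,\Q^{\times2}$ is $O(B^\varepsilon)$.
\end{lemma}

\begin{proof}
It suffices to count the rational points on $dy^2=f(x)$ with $y\neq 0$ and $\widehat h\ll\log B$. For bounded $d$ the Mordell--Weil theorem gives the claim, so assume that $\ell:=\log|d|$ is large. A point with $y\ne0$ has $|d|\le|G(m,n)|\ll H^4$, and hence $\widehat h\ge\ell/9$. So the torsion subgroup has order at most $4$, and we may assume that $\ell\ll\log B$.

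By $2$-descent in the fixed algebra $\Q[x]/(f)$, the rank $r$ is at most three times the number of prime factors of $d$, plus $O(1)$. Thus $r\ll\ell/\log\ell$. Packing balls in the Mordell--Weil lattice bounds the number of points by $4(c\log B/\ell)^{r/2}$, for a constant $c$. The logarithm of this bound is $o(\log B)$, as one sees by treating $\ell\le\sqrt{\log B}$ and $\ell>\sqrt{\log B}$ separately.
\end{proof}

\subsection{Lattices}
Let $\rho(q)$ be the number of roots of $f$ modulo $q$. This function is multiplicative and is bounded on prime powers, so $\rho(q)\ll q^\varepsilon$. For $p\nmid\Delta$ we have $\rho(p^j)=\rho(p)\le3$. By the prime ideal theorem, the series $\sum_p(\rho(p)-k+1)/p$ converges. Comparison with Euler products then gives, for $Y\ge2$ and every prime $p$,
\begin{equation}\label{rhosum}
\sum_{t\le Y}\frac{\rho(t^2)}t\ll(\log Y)^{k-1},\qquad\sum_{t\le Y,\ p\mid t}\frac{\rho(t^2)}t\ll\frac{(\log Y)^{k-1}}p.
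\end{equation}
For each root $\xi$ of $f$ modulo $t^2$, we consider the lattice
\begin{equation}\label{lattice}
\Lambda(s,t,\xi):=\{(m,n)=(\xi s^2g+t^2l,\ s^2g):\ g,l\in\Z\},
\end{equation}
which has determinant $(st)^2$. If $x=m/n$ has type $(s,t)$, then $(m,n)$ lies in exactly one of these $\rho(t^2)$ lattices.

Let $\mathcal K\subset\R^2$ be compact, convex and symmetric about $0$, and let $\Lambda\subset\Z^2$ be a lattice. Pick's theorem shows that
\begin{equation}\label{pick}
\#(\mathcal K\cap\Lambda)\ll\frac{\operatorname{area}\mathcal K}{\det\Lambda}\qquad\text{if $\mathcal K\cap\Lambda$ spans $\R^2$.}
\end{equation}
In all cases, then, $\mathcal K\cap\Lambda$ contains $O(1+\operatorname{area}\mathcal K/\det\Lambda)$ coprime pairs.

\begin{lemma}\label{upper}
Fix $c>0$. The number of $x\in\cX$ with $D(x)<X$ and $H\le c\sqrt{D(x)}$ is $\ll_c X^{\frac12}(\log X)^k$. For $0<\eta<1$, the number of these with $|G(m,n)|\le\eta H^4$ is
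$$\ll_c\eta^{\frac12}X^{\frac12}(\log X)^k+X^{\frac12}(\log X)^{k-1}.$$
\end{lemma}

\begin{proof}
Consider those $x$ of type $(s,t)$ with $Y\le D<2Y$, and put $Z:=Y(st)^2$. By \eqref{Dx} we have $Z\asymp|G(m,n)|\ll H^4\ll Y^2$. Thus $st\ll\sqrt Y$, and $H^4\asymp2^jZ$ for an integer $j$ with $1\le2^j\ll Y/(st)^2$.

Over $\C$, the form $G$ is a product of four pairwise non-proportional linear forms. At least three of them have size $\gg H$ at $(m,n)$, so the remaining one has size $\ll Z/H^3$. Hence $(m,n)$ lies in one of four symmetric convex sets of area $\ll2^{-j/2}Z^{\frac12}$. The number of $x$ with $Y\le D<2Y$ is therefore
$$\ll\sum_{st\ll\sqrt Y}\rho(t^2)\sum_{1\le2^j\ll Y/(st)^2}\Big(\frac{2^{-j/2}\sqrt Y}{st}+1\Big).$$
By \eqref{rhosum}, the first terms contribute $\ll\sqrt Y(\log Y)^k$. The condition $|G|\le\eta H^4$ forces $2^j\gg1/\eta$, which saves a factor $\eta^{\frac12}$ in these terms. Since $\sum_{s\le S}(1+\log(S/s))\ll S$, the terms $+1$ contribute $\ll\sqrt Y\sum_t\rho(t^2)/t\ll\sqrt Y(\log Y)^{k-1}$. It remains to sum over dyadic $Y$.
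\end{proof}

\section{A Diophantine lemma and the square-free sieve}\label{Sieve}

\subsection{Large square divisors}
The next lemma is what allows us to treat the whole suitable range. Its proof combines a Weyl differencing step with Lemma~\ref{few}. The use of Mordell--Weil lattices in a square-free sieve is an idea of Helfgott \cite{Helfgott}.

\begin{lemma}\label{key}
Fix $c\ge1$, and let $A,B\ge1$. Consider the coprime pairs $(m,n)$ with $|m|\le cB$, $0<n\le cB$ and $F(m,n)\ne0$, for which
$$n=gs^2\ \text{ for some }g\le A,\qquad\text{and}\qquad V^2\mid F(m,n)\ \text{ for some }V\ge\sqrt B.$$
The number of such pairs is $\ll_c AB^{1+\varepsilon}$.
\end{lemma}

\begin{proof}
If $V>B$, then the square-free part of $G(m,n)$ is at most $g|F(m,n)|/V^2\ll AB$ in absolute value. By Lemma~\ref{few}, there are $\ll AB^{1+\varepsilon}$ such pairs.

Now suppose that $\sqrt B\le V\le B$. As $\gcd(n,V)=1$, the pair lies in $\Lambda:=\Lambda(1,V,\xi)$ for some root $\xi$ of $f$ modulo $V^2$. Fix $g$, $V$ and $\xi$, and let $N$ be the number of corresponding pairs. We claim that
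\begin{equation}\label{Nbound}
N\ll B^{1+\varepsilon}/V.
\end{equation}
We may assume that $N\ge2$. Two distinct coprime pairs with $n>0$ are linearly independent. By \eqref{pick}, the box $[-2cB,2cB]^2$ therefore contains $\ll B^2/V^2$ vectors of $\Lambda$, and each of the $N^2$ differences
$$(m',n')=(m_1-m_2,\ g(s_1^2-s_2^2))$$
is one of them. Since $V^2\ge B$, each $s_i$ allows only $O(1)$ values of $m_i$. So $O(N)$ of the differences have $n'=0$. A vector with $n'\ne0$ occurs $O(B^\varepsilon)$ times, because $s_1-s_2$ and $s_1+s_2$ divide $n'$. Thus $N^2\ll N+B^{2+\varepsilon}/V^2$, which proves \eqref{Nbound}. Summing over $g$, $V$ and $\xi$ gives $\ll AB^{1+\varepsilon}\sum_{V\le B}\rho(V^2)/V$, and \eqref{rhosum} finishes the proof.
\end{proof}

\subsection{Points of a given type}
Fix small $\delta,\eta>0$, and let $X$ be large. We define the triangle
$$\cT_\delta:=\{(\sigma,\tau)\in\R^2:\ \tau\ge0,\ \ \sigma-\tau\ge\delta,\ \ 3\sigma-\tau\le\tfrac12-\delta\}.$$
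We say that a coprime pair $(s,t)$ \emph{lies over} a set $\cU$ if $(\frac{\log s}{\log X},\frac{\log t}{\log X})\in\cU$. Put $B=B(s,t):=(Xs^2t^2)^{\frac14}$. If $(s,t)$ lies over $\cT_\delta$, then $s\le X^{\frac14}$ and
\begin{equation}\label{sizes}
t^2\le s^2\le BX^{-\frac\delta2},\qquad B^2/s^2\le X^{\frac12-\delta},\qquad B^4/t^4\ge X^{1+2\delta}.
\end{equation}

Let $z\le\log X/\log\log X$ be larger than every prime factor of $\Delta$. A \emph{local condition} $\Sigma=(\Sigma_p)$ consists of non-empty unions of square classes $\Sigma_p\subset\Q_p^\times$, where $\Sigma_2$ is a single class and $\Sigma_p=\Q_p^\times$ for $p>z$. We say that $x$ \emph{satisfies} $\Sigma$ if $f(x)\in\Sigma_p$ for all $p$. This fixes $b$ in \eqref{Dx}. In the rest of this section, estimates may depend on $\delta$ and $\eta$, but they are uniform in $z,\Sigma,s$ and $t$.

Let $I_\eta:=\{x\in\R:f(x)\le-\eta\max(1,|x|)^4\}$, a finite union of compact intervals, and let
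$$\cR(s,t):=\{(m,n)\in\R^2:\ n>0,\ \ m/n\in I_\eta,\ \ \eta B^4\le b|G(m,n)|<B^4\}.$$
This is the dilate by $B$ of a fixed region, and $n\asymp H\asymp B$ on it. The substitution $m=xn$ shows that its area is $\mathfrak aB^2$, where
\begin{equation}\label{area}
\mathfrak a:=\frac{1-\sqrt\eta}{2\sqrt b}\,\mu_\infty(I_\eta).
\end{equation}
Let $U_p(s,t)$ be the set of $(m,n)\in\Z_p^2\setminus p\Z_p^2$ such that
$$\lfloor\tfrac12\ord_pn\rfloor=\ord_ps,\qquad\lfloor\tfrac12\ord_pF(m,n)\rfloor=\ord_pt,\qquad G(m,n)\in\Sigma_p.$$
We write $\omega_p(s,t)$ for its Haar measure, and we put $\omega(s,t):=\prod_p\omega_p(s,t)$. This vanishes unless $\gcd(s,t)=1$.

Finally, let $\cA(s,t)$ be the set of triples $(\xi,m,n)$ such that $(m,n)$ lies in $\Lambda(s,t,\xi)\cap\cR(s,t)$, and in $U_p(s,t)$ for all $p\le z$. A triple is \emph{genuine} if $(m,n)\in U_p(s,t)$ for all $p$. Through $x=m/n$, the genuine triples correspond bijectively to those $x\in\cX\cap I_\eta$ of type $(s,t)$ which satisfy $\Sigma$ and $\eta X\le D(x)<X$. Since $g\ll B/s^2$, a comparison of \eqref{sizes} with \eqref{suit2} shows for large $X$ that
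\begin{equation}\label{auto}
\text{if $(s,t)$ lies over $\cT_\delta$, then every such $x\ne0$ is suitable.}
\end{equation}

\begin{proposition}\label{sieve}
For $(s,t)$ lying over $\cT_\delta$, put $\theta=\theta(s,t):=z^{-\frac14}+\sum_{p\mid st,\,p>z}1/p$. Then the following are true as $X\to\infty$.
\begin{enumerate}
\item We have
$$|\cA(s,t)|=\mathfrak aX^{\frac12}st\,\omega(s,t)+O\Big((\theta+o(1))\frac{X^{\frac12}\rho(t^2)}{st}\Big),\qquad|\cA(s,t)|\ll\frac{X^{\frac12}\rho(t^2)}{st}.$$
\item With $O(\theta|\cA(s,t)|+\mathcal E(s,t))$ exceptions, the triples in $\cA(s,t)$ are genuine and satisfy
\begin{equation}\label{short}
\log L(1,\chi_{-D})=-\sum_{p\le z}\log\Big(1-\frac{\chi_{-D}(p)}p\Big)+O(\theta)+o(1).
\end{equation}
Here $\sum\mathcal E(s,t)\ll X^{\frac12-\frac\delta{10}}$, the sum being over all $(s,t)$ lying over $\cT_\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
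Write $\Lambda=\Lambda(s,t,\xi)$, with the coordinates $(g,l)$ of \eqref{lattice}, and put
$$K:=\frac{B^2}{(st)^2}=\frac{X^{\frac12}}{st},\qquad q:=\prod_{p\le z}p^4=X^{o(1)},\qquad P:=X^{\frac\delta8}.$$
For an integer $1\le M\le X^{\delta/3}$, the rectangle $[0,Mt^2)\times[0,Ms^2)$ is a fundamental domain for $M\Lambda$. By \eqref{sizes}, its diameter is $\ll BX^{-\delta/6}$. The boundary of $\cR(s,t)$ consists of $O(1)$ arcs of length $O(B)$. So the number of points of $\cR(s,t)$ in any coset of $M\Lambda$ is
\begin{equation}\label{coset}
\frac{\mathfrak aK}{M^2}\big(1+O(X^{-\frac\delta6})\big).
\end{equation}

\smallskip\noindent\emph{Step 1: local densities.}
The quotient $\Phi(g,l):=F(m,n)/t^2$ is a polynomial with integer coefficients. A point of $\Lambda\otimes\Z_p$ lies in $U_p(s,t)$ exactly when $(m,n)\notin p\Z_p^2$, $p^2\nmid g$, $p^2\nmid\Phi$ and $g\Phi\in\Sigma_p$. These conditions depend only on $(g,l)$ modulo $p^4$. For $p>z$ they depend only on $(g,l)$ modulo $p^2$, and they can fail in three ways:
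$$\text{(a) }p\mid m\text{ and }p\mid n;\qquad\text{(b) }p^2\mid g;\qquad\text{(c) (a) is false and }p^2t^2\mid F(m,n).$$
Condition (a) says that $p\mid g$ if $p\mid t$, that $p\mid l$ if $p\mid s$, and that $p$ divides both $g$ and $l$ if $p\nmid st$. The roots of $f$ modulo $p$ are simple, so for each $g$ condition (c) holds for at most three classes $l$ modulo $p^2$. The proportion of classes that fail is therefore
\begin{equation}\label{fail}
O(p^{-2})\ \text{ if }p\nmid st,\qquad O(p^{-1})\ \text{ if }p\mid st.
\end{equation}

The set $U_p(s,t)$ is the disjoint union of its intersections with the lattices $\Lambda\otimes\Z_p$, as $\xi$ runs over the roots of $f$ modulo $p^{2\ord_pt}$. By \eqref{coset} with $M=q$ and the Chinese Remainder Theorem, we get $|\cA(s,t)|=(1+o(1))\mathfrak aB^2\omega^*$, where
$$\omega^*:=\prod_{p\le z}\omega_p(s,t)\prod_{p>z}\frac{\rho(p^{2\ord_pt})}{p^{2\ord_p(st)}}\le\frac{\rho(t^2)}{(st)^2}.$$
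By \eqref{fail} we have $0\le\omega^*-\omega(s,t)\ll\theta\omega^*$. This proves (1).

\smallskip\noindent\emph{Step 2: primes $z<p\le P$.}
We apply \eqref{coset} with $M=qp^2$, together with \eqref{fail}. The number of triples in $\cA(s,t)$ that fail at one of these primes is $\ll\theta|\cA(s,t)|$.

\smallskip\noindent\emph{Step 3: primes $p>P$.}
Here we count failures in all of $\Lambda\cap\cR(s,t)$. We have $1\le g\ll B/s^2$, and for each $g$ the variable $l$ lies in an interval of length $O(B/t^2)$. Recall that $B/t^2\ge X^{\delta/2}$.

Condition (b) holds for $\ll\sum_{p>P}K/p^2\ll K/P$ points. Condition (a) with $p\nmid st$ holds for
$$\ll\sum_{P<p\ll B}\frac B{ps^2}\Big(\frac B{pt^2}+1\Big)\ll\frac KP$$
points. Only $O(1)$ primes $p>P$ divide $st$, and for each of them (a) holds for $\ll K(p^{-1}+X^{-\delta/2})\ll K/P$ points.

Every triple in $\cA(s,t)$ with $\gcd(m,n)>1$ has now been counted, so in case (c) we may assume that $\gcd(m,n)=1$. If $pt\le\sqrt B$, then for each $g$ the integer $m$ lies in at most $\rho(p^2t^2)$ classes modulo $p^2t^2\le B$. These primes account for $\ll X^\varepsilon K/P$ points. After summation over $\xi$, $s$ and $t$, the contributions found so far in this step total $\ll X^{\frac12+\varepsilon}/P$.

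For case (c) with $pt>\sqrt B$, we treat together all $(s,t)$ with $B_0\le B(s,t)<2B_0$. By \eqref{sizes}, we have $g\ll X^{\frac12-\delta}/B_0$. Lemma~\ref{key}, with $V=pt$, shows that there are $\ll X^{\frac12-\delta+\varepsilon}$ such pairs $(m,n)$. Each pair arises from $O(X^\varepsilon)$ choices of $(s,t,\xi)$, since $s^2\mid n$ and $t^2\mid F(m,n)$. We then sum over dyadic $B_0$. All triples counted in this step may thus be absorbed in $\mathcal E(s,t)$.

\smallskip\noindent\emph{Step 4: the $L$-value.}
By \cite[Proposition 2.2]{GS}, there is a constant $A_0\geq1$ such that, with $y:=(\log X)^{A_0}$,
$$L(1,\chi)=(1+o(1))\prod_{p\le y}(1-\chi(p)/p)^{-1}$$
for all but $O(X^{\frac14})$ primitive characters $\chi$ of conductor at most $X$. By Lemma~\ref{few}, the exceptional characters account for $O(X^{\frac14+\varepsilon})$ genuine triples in all, and we absorb these in $\mathcal E(s,t)$. For any other genuine triple, \eqref{Dx} gives
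$$\log L(1,\chi_{-D})+\sum_{p\le z}\log\Big(1-\frac{\chi_{-D}(p)}p\Big)=S+O(\theta)+o(1),\qquad S:=\sum_{\substack{z<p\le y\\p\nmid st}}\frac1p\leg{G(m,n)}p.$$

We average $S^2$ over all of $\cA(s,t)$. For distinct primes $p,p'$ in the sum, \eqref{coset} with $M=qpp'$ shows that $(m,n)$ is equidistributed modulo $pp'$, with relative error $O(X^{-\delta/6})$. By Hasse's bound, the mean of $\leg{G(m,n)}p$ over $\F_p^2$ is $O(p^{-\frac12})$. Hence the mean of $S^2$ is
$$\ll\sum_{p>z}p^{-2}+\Big(\sum_{p>z}p^{-\frac32}\Big)^2+X^{-\frac\delta7}\ll\frac1z.$$
Thus $|S|\le z^{-\frac14}$ for all but $O(z^{-\frac12}|\cA(s,t)|)$ triples, and (2) follows.
\end{proof}

\section{Proofs of Theorems~\ref{General} and \ref{Main}}\label{Proofs}

\subsection{The local measures}
For $p\nmid\Delta$, put $\nu_p:=1+\rho(p)$ and $a_p(E):=p+1-|E(\F_p)|$. Each residue disc of $\mathbb P^1(\Q_p)$ on which $G\not\equiv0\pmod p$ has $\mu_p$-mass $1/p$. Each of the other $\nu_p$ discs has mass $\sum_{j\ge1}(1-\frac1p)p^{\lfloor j/2\rfloor-j}=2/p$, which is shared among $\XX_p=1,-1,0$ in the ratio $1:1:2$. Therefore
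\begin{equation}\label{law}
|\mu_p|=1+\frac{1+\nu_p}p,\qquad\mathbb P(\XX_p=\pm1)=\frac{p+1\mp a_p(E)}{2(p+1+\nu_p)}.
\end{equation}
So the product \eqref{CE} converges. Since $\XX_p$ has mean $O(p^{-\frac12})$, the product $\mathbb L:=\prod_p(1-\XX_p/p)^{-1}$ converges almost surely to a positive limit. Random Euler products of this kind model $L(1,\chi)$ in \cite{GS}, and in a thin family in \cite{DL}.

We write $\mu_p[\Sigma]:=\mu_p\{x:f(x)\in\Sigma_p\}$. This is positive, because $f(x)/x$ is a square when $|x|_p$ is large. Let $\mathbb L_\Sigma$ denote $\mathbb L$ conditioned on the event that $f(x_p)\in\Sigma_p$ for all $p$.

\subsection{Summing over types}

\begin{proposition}\label{polygon}
Fix $\delta$, $\eta$, a local condition $\Sigma$, and a polygon $\cU\subset\cT_\delta$ of positive area. Let $\cM$ be the set of $x\in\cX\cap I_\eta$ which satisfy $\Sigma$ and $\eta X\le D(x)<X$, and whose type lies over $\cU$. Then
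$$\frac{|\cM|}{X^{\frac12}(\log X)^k}\longrightarrow\frac{1-\sqrt\eta}2\,\mu_\infty(I_\eta)\cdot\prod_p\Big(1-\frac1p\Big)^{k+1}\mu_p[\Sigma]\cdot\iint_{\cU}\frac{\tau^{k-2}}{(k-2)!}\,d\sigma\,d\tau.$$
For $x$ uniform in $\cM$, the value $L(1,\chi_{-D(x)})$ converges in distribution to $\mathbb L_\Sigma$.
\end{proposition}

\begin{proof}
By \eqref{rhosum}, we have
\begin{equation}\label{thetamean}
\sum_{s,t\le X}\theta(s,t)\frac{\rho(t^2)}{st}\ll z^{-\frac14}(\log X)^k.
\end{equation}
We apply Proposition~\ref{sieve} with $z$ fixed, let $X\to\infty$, and then let $z\to\infty$. This gives
\begin{equation}\label{Msum}
|\cM|=\mathfrak aX^{\frac12}\sum_{(s,t)\text{ over }\cU}st\,\omega(s,t)+o\big(X^{\frac12}(\log X)^k\big).
\end{equation}

For $\beta_1,\beta_2>0$, consider
$$Z(\beta_1,\beta_2):=\sum_{s,t\geq1}\omega(s,t)s^{1-\beta_1}t^{1-\beta_2}=\prod_pZ_p,\qquad Z_p:=\sum_{i,j\ge0}\omega_p(p^i,p^j)\,p^{i(1-\beta_1)+j(1-\beta_2)}.$$
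As $\omega_p(p^i,p^j)\ll p^{-2i-2j}$, each $Z_p$ is continuous for $\beta_1,\beta_2\ge0$. Uniformly in this range, \eqref{fail} gives
$$Z_p=1+p^{-1-\beta_1}+\rho(p)p^{-1-\beta_2}+O(p^{-2}).$$
The series $\sum_p(\rho(p)-k+1)p^{-1-\beta_2}$ converges at $\beta_2=0$, and hence uniformly for $\beta_2\ge0$. Comparing $Z$ with $\zeta(1+\beta_1)\zeta(1+\beta_2)^{k-1}$, we find that
$$\lim_{\beta_1,\beta_2\to0^+}\beta_1\beta_2^{k-1}Z(\beta_1,\beta_2)=\mathfrak P:=\prod_p\Big(1-\frac1p\Big)^kZ_p(0,0).$$

Now place a mass $st\,\omega(s,t)/(\log X)^k$ at each point $(\frac{\log s}{\log X},\frac{\log t}{\log X})$. The Laplace transform of this measure is $(\log X)^{-k}Z(\frac{\beta_1}{\log X},\frac{\beta_2}{\log X})$. It tends to $\mathfrak P\beta_1^{-1}\beta_2^{1-k}$, which is the transform of the density $\mathfrak P\tau^{k-2}/(k-2)!$ on the positive quadrant. By the continuity theorem for Laplace transforms,
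\begin{equation}\label{karamata}
\frac1{(\log X)^k}\sum_{(s,t)\text{ over }\cU}st\,\omega(s,t)\longrightarrow\mathfrak P\iint_\cU\frac{\tau^{k-2}}{(k-2)!}\,d\sigma\,d\tau.
\end{equation}
The factor $Z_p(0,0)$ is the integral of $p^{\lfloor\ord_p(G)/2\rfloor}$ over those $(m,n)\in\Z_p^2\setminus p\Z_p^2$ with $G\in\Sigma_p$. Substituting $x=m/n$, separately for $p\nmid n$ and $p\mid n$, we obtain
$$Z_p(0,0)=\Big(1-\frac1p\Big)\int_{f(x)\in\Sigma_p}p^{\lfloor\ord_p(f(x))/2\rfloor}dx.$$
The integral equals $\mu_p[\Sigma]$ for odd $p$, and $\sqrt b\,\mu_2[\Sigma]$ for $p=2$. The formula for $|\cM|$ now follows from \eqref{area}, \eqref{Msum} and \eqref{karamata}.

For the last claim, fix a large $z$ and apply this formula to each refinement of $\Sigma$ that prescribes one square class at every $p\le z$. It shows that $(\chi_{-D}(p))_{p\le z}$ converges in distribution to $(\XX_p)_{p\le z}$ conditioned on $\Sigma$. By Proposition~\ref{sieve} and \eqref{thetamean}, all but a proportion $O(z^{-\frac18})+o(1)$ of $\cM$ satisfies \eqref{short} with $\theta\le z^{-\frac18}$. We conclude by letting $z\to\infty$.
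\end{proof}

\begin{proof}[Proof of Theorem~\ref{General}]
Let $\Sigma$ prescribe one of the eight square classes at $2$, and nothing else. We compare the suitable $x$ with $D(x)<X$ that satisfy $\Sigma$ with the set $\cM$ for $\cU=\cT_\delta$. By \eqref{auto}, every non-zero element of $\cM$ is suitable.

Conversely, by Lemma~\ref{upper} the number of suitable $x$ with $x\notin I_\eta$ or $D(x)<\eta X$ is $\ll(\eta^{\frac12}+o(1))X^{\frac12}(\log X)^k$, with a constant independent of $\eta$. Any other suitable $x$ has $(m,n)\in\cR(s,t)$, so $H\asymp_\eta B$. The two inequalities in \eqref{suit2}, and the inequality $s^2\le H$, give respectively
$$st\ll_\eta X^{\frac12},\qquad t\ll_\eta s,\qquad s^3\ll_\eta tX^{\frac12}.$$
If $(s,t)$ does not lie over $\cT_\delta$, then also $s<tX^\delta$ or $s^3>tX^{\frac12-\delta}$. For each $t$, this confines $\log s$ to two intervals of length at most $\delta\log X+O_\eta(1)$. By the consequence of \eqref{pick} for coprime pairs, each such type contributes $\ll_\eta\rho(t^2)X^{\frac12}/(st)$ values of $x$. By \eqref{rhosum}, their total is $\ll_\eta\delta X^{\frac12}(\log X)^k$ for large $X$.

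We may therefore let $\delta\to0$ and then $\eta\to0$ in Proposition~\ref{polygon}. The limiting triangle gives
$$\iint_{\cT_0}\frac{\tau^{k-2}}{(k-2)!}\,d\sigma\,d\tau=\int_0^{\frac14}\frac23\Big(\frac14-\tau\Big)\frac{\tau^{k-2}}{(k-2)!}\,d\tau=\frac2{3\cdot4^k\,k!}.$$
Summing over the eight choices of $\Sigma$, and counting two points for each $x$, we get the constant \eqref{CE}. The limit law follows at the same time, since $\pi h(-D)=\sqrt D\,L(1,\chi_{-D})$ for $D>4$.
\end{proof}

\subsection{From points to discriminants}

\begin{lemma}\label{root}
The root number of $dy^2=f(x)$ depends only on the sign of $d$ and on its square classes in $\Q_p^\times$ for $p\mid\Delta$. It takes both values as $d$ runs over $\Q^\times$. For $E=E^{(a)}$, it takes both values with $d<0$.
\end{lemma}

\begin{proof}
The root number is a product of local factors, each of which depends only on the local square class of $d$. The factor at $\infty$ is $-1$. At $p\nmid\Delta$ the curve $E$ has good reduction, and the factor is the Hilbert symbol $(d,-1)_p$. By the product formula,
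$$\prod_{p\nmid\Delta}(d,-1)_p=\operatorname{sgn}(d)\prod_{p\mid\Delta}(d,-1)_p.$$
This gives the first claim. It also shows that the root number changes if we change the sign of $d$ and keep its classes at $p\mid\Delta$. Finally, the twists of $E^{(a)}$ by $d$ and $-3d$ are $3$-isogenous, so they have the same root number.
\end{proof}

To separate discriminants we count points on quartic surfaces, as Petit does in \cite{Petit}.

\begin{lemma}\label{distinct}
Let $\cM$ be as in Proposition~\ref{polygon}, and suppose that $\sigma+\tau\le\frac1{100}$ on $\cU$. If $\cM'\subset\cM$ has at least $X^{\frac12}$ elements, then $D(x)$ takes $\gg|\cM'|$ values on $\cM'$.
\end{lemma}

\begin{proof}
Suppose that $x_1,x_2\in\cM'$ have the same $D$, and put $y_i:=s_it_i\le X^{\frac1{100}}$. By \eqref{Dx}, the point $(m_1:n_1:m_2:n_2)$ lies on the smooth quartic surface
$$y_2^2\,G(m_1,n_1)=y_1^2\,G(m_2,n_2),$$
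and its height is $\ll X^{\frac14+\frac1{200}}$. Heath-Brown \cite[Theorem 10]{HB} proved that a smooth quartic surface has $O(R^{\frac{16}9+\varepsilon})$ rational points of height at most $R$ off its lines, uniformly in the coefficients. Summing over $y_1$ and $y_2$, we find $O(X^{0.48})$ pairs $(x_1,x_2)$ off the lines.

Now suppose that our point lies on a line in the surface. View the line as a plane in $\C^2\times\C^2$, with projections $\pi_1$ and $\pi_2$. Then $G\circ\pi_1$ and $G\circ\pi_2$ are non-zero and proportional. If one projection had a non-zero kernel, these forms would be fourth powers of a linear form. The other projection would then have the same kernel, which is impossible. So $\pi_2\pi_1^{-1}$ induces a M\"obius map that permutes the four roots of $G$ and sends $x_1$ to $x_2$. There are at most $24$ maps that permute these roots.

The number of pairs with $D(x_1)=D(x_2)$ is therefore at most $24|\cM'|+O(X^{0.48})\ll|\cM'|$. The Cauchy--Schwarz inequality gives the lemma.
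\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The upper bounds in (1) and (2) follow from Lemma~\ref{upper}. The last assertion of (2) follows from the limit law in Theorem~\ref{General}.

For the lower bounds, choose $D_0$ with $W(E_{-D_0})=W_0$. Let $\Sigma$ prescribe the square class of $-D_0$ at each $p\mid\Delta$, and nothing else. By Lemma~\ref{root}, every $x\in\cX$ that satisfies $\Sigma$ has $W(E_{-D(x)})=W_0$.

The variable $\mathbb L_\Sigma$ is unbounded. Indeed, for large $z$ the product over $p>z$ exceeds $\frac12$ with positive probability. Independently, by \eqref{law}, there is a positive probability that $\XX_p=1$ for all $p\le z$ with $p\nmid\Delta$. Hence $\mathbb P(\mathbb L_\Sigma>\pi C)>0$.

Fix a small $\eta$, and take $\delta=\frac1{1000}$ and $\cU=\cT_\delta\cap\{\sigma+\tau\le\frac1{100}\}$. By Proposition~\ref{polygon}, the set $\cM'$ of those $x\in\cM$ with $h(-D)>C\sqrt D$ has $\gg_CX^{\frac12}(\log X)^k$ elements. By \eqref{auto}, all but $O(1)$ of them give suitable points of infinite order. Lemma~\ref{distinct} now yields the lower bounds in (1) and (2).

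For (3), we keep $\delta$ and $\eta$, and take $z=\log X/\log\log X$ and $\Sigma_p=\Q_p^{\times2}$ for all $p\le z$. Let $t=1$, and let $s$ run over the multiples of $q=\prod_{p\le z}p^4$ in $[X^\delta,X^{2\delta}]$. These types lie over $\cT_\delta$. If $s^2\mid n$ and $m\equiv1\pmod q$, then $F(m,n)\equiv1\pmod q$. By choosing $g$ suitably modulo $q$, we see that a whole coset of $q\Lambda(s,1,0)$ lies in $U_p(s,1)$ for all $p\le z$. By \eqref{coset},
$$\sum_s|\cA(s,1)|\gg\sum_s\frac{X^{\frac12}}{q^2s}\gg X^{\frac12-o(1)}.$$
Moreover $\theta(s,1)=o(1)$, because $\sum_{z<p\le\log X}1/p=o(1)$ and $s$ has $o(\log X)$ distinct prime factors. Proposition~\ref{sieve} (2), together with \eqref{auto} and Mertens' theorem, gives $X^{\frac12-o(1)}$ suitable $x$ with $\eta X\le D<X$ and
$$L(1,\chi_{-D})\sim\prod_{p\le z}\Big(1-\frac1p\Big)^{-1}\sim e^\gamma\log\log D.$$
By Lemma~\ref{few}, each $D$ occurs $O(X^\varepsilon)$ times, which proves the first claim of (3). To prescribe the root number, we instead let $\Sigma_p$ be the class of $-D_0$ for $p\mid\Delta$. The argument is the same, and the Euler factor at each such $p$ is multiplied by at least $\frac{p-1}{p+1}$.

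Finally, under the Parity Conjecture a curve with root number $+1$ has even rank, so a point of infinite order forces rank $\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Rank}]
By Lemma~\ref{root}, the sign $+1$ is attainable either for $E$ or for its twist by $-1$. Both curves have the same $k$, so Theorem~\ref{Main} (2) gives the count. The analytic ranks are even, and they are non-zero by modularity and Kolyvagin's theorem \cite{Kolyvagin}. The Selmer coranks are positive, and they are even by the $p$-parity theorem \cite{DD}.
\end{proof}

\begin{remark}
The same arguments prove the claim in Remark (3) of the introduction. After twisting by $-1$, we may work with negative twists. For $\alpha\le\frac18$, the points in question have $H\ll\sqrt D$, and Lemma~\ref{upper} gives the upper bound. For the lower bound, we decrease $\delta$ and also require $\sigma+\tau\le\alpha$ on $\cU$. The points of $\cM$ then have $\widehat h\le(\frac18+\frac\alpha4)\log D+O(1)$.
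\end{remark}

\section{Proof of Theorem~\ref{Unconditional}}\label{RankTwo}

As in \cite{ST,Xarles}, we construct a twist of rank $\geq2$ over a rational function field and then specialize. Define
\begin{align*}
R&:=8T^4+13T^3+372T^2+400T-64,\\
S&:=T^3-12T^2-168T-64,\\
P_1&:=T^4-76T^3-318T^2-112T-224,\\
P_2&:=2T^5+74T^4-127T^3-488T^2-1136T-512,\\
V_1&:=T^5+148T^4+343T^3+260T^2-688T-64,\\
V_2&:=8T^6-372T^5-987T^4-268T^3-5712T^2-8256T-4096.
\end{align*}
Direct expansion confirms the identities
\begin{equation}\label{identities}
TP_1^3+R^3=SV_1^2,\qquad 8P_2^3-27T^2R^3=SV_2^2.
\end{equation}
They were found by applying the tangent construction in a pencil of plane cubics on the Kummer surface of the product of $E^{(a)}$ and its twist by $-3$.

\begin{proof}[Proof of Theorem~\ref{Unconditional}]
Let $u$ be an indeterminate, and put
$$T:=\frac{u^3}a,\qquad\mathcal D(u):=-aRS,\qquad x_1:=-\frac{uP_1}R,\qquad x_2:=\frac{2uP_2}{3TR}.$$
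Then \eqref{identities} becomes
$$x_1^3-a=\mathcal D\cdot\Big(\frac{V_1}{R^2}\Big)^2,\qquad x_2^3-a=-3\mathcal D\cdot\Big(\frac{V_2}{9TR^2}\Big)^2.$$
The endomorphism $\sqrt{-3}$ of $E^{(a)}$ acts on abscissas by $\psi(x)=(4a-x^3)/(3x^2)$, and
$$\psi(x)^3-a=-\frac{(x^3-a)(x^3+8a)^2}{27x^6}.$$
Hence $x_1$ and $\psi(x_2)$ are the abscissas of two $\Q(u)$-points on $\mathcal D(u)y^2=x^3-a$.

We claim that these points are independent. View them as maps from the curve $y^2=\mathcal D(u)$ to $E^{(a)}$. A linear relation would make the two pullbacks of the invariant differential proportional. Since $\sqrt{-3}$ multiplies that differential by a constant, the function
$$J(u):=\frac{(dx_1/du)^2}{x_1^3-a}\cdot\frac{x_2^3-a}{(dx_2/du)^2}$$
would be constant. As $u\to\infty$, we have $x_1\sim-u/8$ and $x_2\sim u/6$, so $J\to-\frac43$. As $u\to0$, we have $x_1\sim-7u/2$ and $x_2\sim16a/(3u^2)$, so $J\to-\frac{49}3$. This proves the claim.

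A rational curve has no non-constant map to $E^{(a)}$, so the square-free part of the polynomial $\mathcal D$ has degree at least $3$. Its degree is at most $\deg\mathcal D=21$. Up to squares, the values of $\mathcal D$ on $\Q$ are thus the values of an integral binary form without repeated factors, of even degree $r$ with $4\le r\le22$. By \cite[Theorem 2]{ST}, the values of such a form represent $\gg X^{\frac2r}/(\log X)^2$ square classes of square-free integers $d$ with $|d|<X/12$. By Silverman's specialization theorem \cite{Silverman}, all but finitely many of these twists have rank $\ge2$. If $d>0$, we pass to the isogenous twist by $-3d$. We obtain discriminants with $D<X$, each arising at most twice.
\end{proof}

\begin{remark}
The final corollary of \cite{Xarles} is stated for all $E$, but for $j=0$ it appeals to curves of genus $2$ with two independent maps to $E$ over $\Q$. No such curve exists for $E=E^{(a)}$ when neither $a$ nor $4a$ is a cube. Indeed, the kernel of $\sqrt{-3}$ is then the only rational subgroup of prime order. So for every prime $\ell$, the Galois group of $\Q(\sqrt{-3})$ does not act on $E[\ell]$ by scalars. Every rational finite subgroup of $E^2$ is therefore stable under complex multiplication, and every abelian surface $\Q$-isogenous to $E^2$ is isomorphic to $E^2$ over $\C$. By Hayashida and Nishi \cite{HN}, this surface is not the Jacobian of a smooth curve of genus $2$.
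\end{remark}

\end{document}
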